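\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\Id}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\title{The law of the shock field of the flat KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

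\begin{abstract}
We consider the KPZ fixed point with flat initial condition, whose height at a fixed time is the Airy$_1$ process. Every point is joined to the initial line by a geodesic. The foot of the geodesic is a step function of the point, and its jumps form a stationary point process, the shock field. Its void probability was known for a single interval. In this paper we determine the whole law of the shock field, jointly with the Airy$_1$ process. The answer is a Fredholm series integrated against Schur's Pfaffian. It is the limit of an exact identity for the TASEP with alternating initial condition.
\end{abstract}

\section{Introduction}
For one-dimensional growth in the Kardar-Parisi-Zhang (KPZ) class~\cite{KPZ86}, solvable models have led to a detailed description of the height. The large time limit is the KPZ fixed point~\cite{MQR21}, whose fixed-time distributions are Fredholm determinants. For a flat initial condition one obtains the Airy$_1$ process~\cite{Sas05,BFPS07}. The height is also the value of an optimization problem in the directed landscape~\cite{DOV22}. Much less is known about the joint statistics of the optimizers.

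The optimizer for a point $y$ at time one is a geodesic, which reaches the initial line at a point $\gamma(y)$. Geodesics coalesce, so that $\gamma$ is a step function. Its jumps are the shocks of the associated Burgers equation. They form a stationary point process $\Pi$, which we call the \emph{shock field}; it is also known as the lower point field. Bakhtin and Khanin~\cite{BK18} put forward this field, together with the field of the values of $\gamma$, as a geometric description of KPZ universality. Its statistics were studied numerically in~\cite{KLY}.

The law of one pair $(h(y),\gamma(y))$, where $h$ is the height, is known~\cite{MFQR13}. For two geodesics, Gu, Quastel and Xian~\cite{GQX26} recently proved that the probability that $\Pi$ avoids an interval of length $x$ is minus the derivative of the covariance of $h$ at distance $x$. They also computed the intensity of $\Pi$. See~\cite{Zh26} for related work. One-interval probabilities do not determine a point process, and to our knowledge no formula was available even for two disjoint intervals.

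In this paper we find the law of $\Pi$. There are three results.\\[0.5em]
\textbf{(1) Any number of geodesics.} For any number of points, we compute the joint density of the heights on the event that the geodesics have distinct feet (Theorem~\ref{ThmMain}).\\[0.5em]
\textbf{(2) Void probabilities.} This gives the probability that $\Pi$ avoids any finite union of intervals, and it determines the joint law of $h$ and $\Pi$ (Corollary~\ref{CorVoid}).\\[0.5em]
\textbf{(3) Two geodesics.} On the event that two geodesics coalesce, the density of the two heights is a spatial derivative of the two-point distribution function of $h$ (Corollary~\ref{CorTwo}). This refines the identity of~\cite{GQX26}.\\[0.5em]
The identity of~\cite{GQX26} is an input here. We use it to show that no shock of the discrete model disappears in the limit.

The method goes back to Borodin, Ferrari and Sasamoto~\cite{BFS08}, who built on~\cite{Sas05,BFPS07}. They describe the totally asymmetric simple exclusion process (TASEP) by determinants with signed weights. For particles starting on every second site these determinants can be solved, because the initial condition enters through $v(1+v)$, which is invariant under $v\mapsto-1-v$. In~\cite{BFS08} this involution appears as a denominator $1+u+v$ in the kernel. We show that the same involution also controls the feet of the geodesics. We attach one auxiliary variable to each geodesic. The flat boundary then couples any two of these variables through
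\begin{equation}\label{eqSigma}
\Sigma(u,v)=\frac{v-u}{1+u+v},
\end{equation}
which is the kernel of Schur's Pfaffian~\cite{Sch11}.

Three other ingredients have antecedents. The auxiliary variables are of the kind used in the nested Bethe ansatz for second class particles~\cite{CS10,GMW21}. The determinant (\ref{eqFn}) is an integrated version of a formula of FitzGerald and Warren~\cite{FW20}. The inversion in Proposition~\ref{PropKernel} is a contour integral form of the solution of the biorthogonalization problem in~\cite{MQR21}.

It is natural to compare with coalescing Brownian motions, for which the analogous field is a Pfaffian point process~\cite{TZ11}. Geodesics are not independent before they meet. Nevertheless a Pfaffian survives, with entries that are commuting operators acting on the Airy$_1$ determinant. We do not treat the field of the values of $\gamma$, nor other initial conditions.

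\emph{Outline.} Section~\ref{SectModel} contains the definitions and the results. In Section~\ref{SectKernel} we prove the finite size formula and fix the scaling. The limit is taken in Section~\ref{SectAnalysis}. Section~\ref{SectTwo} treats two points, and the void probabilities are derived in Appendix~\ref{AppVoid}.

\section{Model and results}\label{SectModel}
Let $\cL$ be the directed landscape~\cite{DOV22}. The flat KPZ fixed point at time one is
\begin{equation}
h(y)=\max_{x\in\R}\cL(x,0;y,1).
\end{equation}
It is a stationary process, with the law of $2^{1/3}\mathcal{A}_1(2^{-2/3}y)$, where $\mathcal{A}_1$ is the Airy$_1$ process. Let $\gamma(y)$ be the rightmost maximizer. We use the following known facts.\\[0.5em]
\textbf{(a)} For fixed $y$, the process $x\mapsto\cL(x,0;y,1)+(x-y)^2$ is the stationary Airy$_2$ process~\cite{DOV22}, and the maximizer defining $h(y)$ is almost surely unique~\cite{CH14}.\\[0.5em]
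\textbf{(b)} The function $\gamma$ is nondecreasing and piecewise constant, and a fixed point is almost surely not one of its jumps. See~\cite{RV25} and~\cite[Section 3.2]{GQX26}.\\[0.5em]
\textbf{(c)} Let $C(x)=\Cov(h(0),h(x))$ and $p(x)=\Pb(\gamma(0)=\gamma(x))$. By~\cite[Theorem 2.1]{GQX26}, where time runs in the opposite direction,
\begin{equation}\label{eqGQX}
C(x_1)-C(x_2)=\int_{x_1}^{x_2}p(x)\,\dx x,\qquad 0\leq x_1<x_2.
\end{equation}

The \emph{shock field} $\Pi$ is the set of jumps of $\gamma$. By (b), for fixed $y<y'$ we have almost surely $\gamma(y)=\gamma(y')$ if and only if $\Pi\cap(y,y')=\emptyset$.

\begin{defin}\label{Defin}
Fix $y_1<\ldots<y_k$ and $g\in\R^k$. Let $m\geq0$ and $\bj=(j_1,\ldots,j_m)\in\{0,\ldots,k\}^m$. For complex $\bu=(u_1,\ldots,u_m)$ set
\begin{equation}
E_i(z)=e^{-y_iz^2+g_iz}\prod_{\mu:\,j_\mu\geq i}(u_\mu-z),\qquad i=1,\ldots,k.
\end{equation}
Let $\mathcal{C}=\{1+\rho e^{\pm\I\pi/3},\rho\geq0\}$, oriented upwards. For $w,w'\in\mathcal{C}$ define
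\begin{multline}\label{eqK}
K_\bu(w',w)=e^{2w^3/3}\sum_{l=1}^k(-1)^{l-1}\sum_{i_1>\ldots>i_l}\frac{E_{i_1}(v_0)}{E_{i_l}(v_l)}\\
\times\int\prod_{r=1}^{l-1}\frac{\dx v_r}{2\pi\I}\frac{E_{i_{r+1}}(v_r)}{E_{i_r}(v_r)}\prod_{r=1}^l\frac{1}{v_r-v_{r-1}},
\end{multline}
where $v_0=-w'$, $v_l=w$, and $v_r$ runs upwards along $r/k+\I\R$ for $0<r<l$. Finally,
\begin{multline}\label{eqG}
G_\bj(y,g)=\sum_{M\geq0}\frac{(-1)^{M+m}}{M!}\int_{\mathcal{C}^M}\prod_{p=1}^M\frac{\dx w_p}{2\pi\I}\oint\prod_{\mu=1}^m\frac{\dx u_\mu}{2\pi\I}\\
\times\prod_{\mu<\nu}\frac{u_\nu-u_\mu}{u_\nu+u_\mu}\,\det\big[K_\bu(w_p,w_q)\big]_{p,q=1}^M,
\end{multline}
where each $u_\mu$ runs anticlockwise along a loop in $\{\Re u>0\}$ that encloses $w_1,\ldots,w_M$. For $m=0$ we write $F(y,g)$ instead of $G_\bj(y,g)$.
\end{defin}

\noindent\textbf{Remarks:} The series converges absolutely, by Proposition~\ref{PropSeries}. The kernel is rational in each $u_\mu$, with at most a simple pole at $u_\mu=w$, so the $u$-integrals are finite sums of residues. $G_\bj$ is antisymmetric in $j_1,\ldots,j_m$ and vanishes if some $j_\mu=0$. The function $F$ is a Fredholm determinant.

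Our main result is the following.

\begin{thm}\label{ThmMain}
Let $y_1<\ldots<y_k$ and $J=\{j_1<\ldots<j_m\}\subset\{1,\ldots,k\}$. Then
\begin{multline}\label{eqMain}
\Pb\Big(\gamma(y_{j_1})<\ldots<\gamma(y_{j_m});\ h(y_j)\in\dx g_j,\ j\in J;\ h(y_j)\leq g_j,\ j\notin J\Big)\\
=\sum_{e\in\{0,1\}^m}(-1)^{e_1+\ldots+e_m}\,G_{\bj-e}(y,g)\prod_{j\in J}\dx g_j.
\end{multline}
\end{thm}

For $J=\emptyset$ this says that $F$ is the joint distribution function of $h$. For $J=\{1,\ldots,k\}$ only the term $e=0$ survives, since otherwise $\bj-e$ has a zero or a repeated entry. Therefore
\begin{equation}\label{eqQ}
Q(y_1,\ldots,y_k):=\Pb\big(\gamma(y_1)<\ldots<\gamma(y_k)\big)=\int_{\R^k}G_{1,\ldots,k}(y,g)\,\dx g.
\end{equation}

\begin{cor}[Law of the shock field]\label{CorVoid}
For $y_1<\ldots<y_{2r}$,
\begin{equation}\label{eqVoid}
\Pb\Big(\Pi\cap\bigcup_{i=1}^r(y_{2i-1},y_{2i})=\emptyset\Big)=\sum_{\substack{J\subset\{1,\ldots,2r\}\\ |J|\text{ even}}}(-1)^{\sum_{j\in J}j}\,Q\big((y_j)_{j\in J}\big),
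\end{equation}
with $Q$ given by (\ref{eqQ}) and $Q(\emptyset)=1$. These probabilities determine the law of $\Pi$, and (\ref{eqMain}) determines the joint law of $(h,\Pi)$.
\end{cor}

\begin{cor}[Two geodesics]\label{CorTwo}
For $y_1<y_2$,
\begin{equation}\label{eqTwo}
\Pb\big(\gamma(y_1)=\gamma(y_2),\,h(y_1)\in\dx g_1,\,h(y_2)\in\dx g_2\big)=\partial_{y_1}F(y,g)\,\dx g_1\dx g_2.
\end{equation}
In particular, for all $g_1,g_2$, the probability $\Pb(\mathcal{A}_1(0)\leq g_1,\mathcal{A}_1(x)\leq g_2)$ is nonincreasing in $x>0$.
\end{cor}

\section{Finite size formula and its scaling limit}\label{SectKernel}
Let $\omega_{i,j}$, $i+j\geq1$, be independent exponential variables of mean one. We call the cells $(1-p,p)$ \emph{roots}. For $1\leq p\leq q$, let $L(p,q)$ be the largest total weight of an up-right path from the root $(1-p,p)$ to $(0,q)$, both ends included. Set
\begin{equation}
X_q=\max_{1\leq p\leq q}L(p,q),
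\end{equation}
and let $I_q$ be the almost surely unique maximizer. Then $X_q$ is the time of the $q$th jump of a tagged particle in the TASEP started from $2\Z$. Since paths in the plane must cross,
\begin{equation}\label{eqQuad}
L(p,q)+L(p',q')\geq L(p,q')+L(p',q),\qquad p\leq p'\leq q\leq q'.
\end{equation}
Hence $I_q$ is nondecreasing in $q$.

Write $\tilde z=-1-z$. For $a\in\R^n$ define the entire function
\begin{equation}\label{eqFn}
F_n(a)=\det\big[f_{p,q}(a_q)\big]_{p,q=1}^n,\quad
f_{p,q}(x)=\Res_{z=0}\frac{z^{q-1}e^{zx}-\tilde z^{q-1}e^{\tilde zx}}{z^p}.
\end{equation}
With $\partial_q=\partial/\partial a_q$, set
\begin{equation}
P_s(u)=\prod_{q=1}^s\big(1-\partial_q/u\big),\qquad P_0=1.
\end{equation}
The symbol $\Res$ without subscript denotes the residue at the origin in each of the variables $u$, $v$, $u_\mu$ that are present. The function $\Sigma$ of (\ref{eqSigma}) is holomorphic near the origin, so the order does not matter.

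\begin{prop}\label{PropFinite}
Let $0=s_0<s_1<\ldots<s_k=n$ and $0<b_1\leq\ldots\leq b_k$. For $\bj\in\{0,\ldots,k\}^m$ set
\begin{equation}\label{eqGn}
G^{(n)}_\bj=(-1)^m\Res\prod_{\mu<\nu}\Sigma(u_\mu,u_\nu)\prod_{\mu=1}^mP_{s_{j_\mu}}(u_\mu)\,F_n(a),
\end{equation}
evaluated at $a_q=b_j$ for $s_{j-1}<q\leq s_j$. Then, for $J=\{j_1<\ldots<j_m\}\subset\{1,\ldots,k\}$,
\begin{multline}\label{eqFinite}
\Pb\Big(I_{s_{j_1}}<\ldots<I_{s_{j_m}};\ X_{s_j}\in\dx b_j,\ j\in J;\ X_{s_j}\leq b_j,\ j\notin J\Big)\\
=\sum_{e\in\{0,1\}^m}(-1)^{e_1+\ldots+e_m}\,G^{(n)}_{\bj-e}\prod_{j\in J}\dx b_j.
\end{multline}
\end{prop}

\subsubsection*{A generating function}
We prove (\ref{eqFinite}) for all $J$ at once. Let $\vartheta_1,\ldots,\vartheta_n$ be elements of degree one of a Grassmann algebra. They anticommute, and any linear combination of them has square zero. For $0<a_1\leq\ldots\leq a_n$ and $1\leq p\leq n$ set
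\begin{equation}
\xi_p=\omega_{1-p,p}+\min_{p\leq q\leq n}\big(a_q-L(p,q)\big),
\end{equation}
and let $T_p$ be the almost surely unique minimizing $q$. The pairs $(\xi_p,T_p)$ do not depend on the weights of the roots. Let $\kappa(x)=(1-e^{-x})\Id(x>0)$ and $\kappa'(x)=e^{-x}\Id(x>0)$, and define
\begin{equation}
\Psi_n(a,\vartheta)=\E\prod_{p=1}^n\big(\kappa(\xi_p)+\kappa'(\xi_p)\vartheta_{T_p}\big),
\end{equation}
with $p$ increasing from left to right.

Let $\mathsf{P}(u)=\mathsf{p}_0+\mathsf{p}_1u^{-1}+\ldots$ be a polynomial in $1/u$ whose coefficients are linear combinations of the $\vartheta_q$, with polynomials in $\partial_1,\ldots,\partial_n$ as scalars. For $r\geq0$ we put
\begin{equation}
\langle\mathsf{P}\rangle_r=\tfrac12\Res\,(uv)^{-r}\Sigma(u,v)\,\mathsf{P}(u)\mathsf{P}(v).
\end{equation}
This has degree two, so it commutes with everything. Note that $\langle\mathsf{P}\rangle_0$ does not depend on $\mathsf{p}_0$. Define
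\begin{equation}
\mathsf{D}(u)=\sum_{q=1}^n\vartheta_q\big(P_{q-1}(u)-P_q(u)\big),\quad
\mathsf{Z}=\Res\mathsf{D}=\sum_{q=1}^n\vartheta_q\partial_q,\quad
\mathsf{O}=e^{\langle\mathsf{D}\rangle_0}(1+\mathsf{Z}).
\end{equation}

\begin{lem}\label{LemGen}
For $0<a_1\leq\ldots\leq a_n$ one has $\Psi_n(a,\vartheta)=\mathsf{O}F_n(a)$.
\end{lem}

\begin{proof}
\textbf{Step 1: a recursion for $\Psi_n$.} Place particles at $a_1,\ldots,a_n$ and give particle $q$ the label $\vartheta_q$. For $q=n,n-1,\ldots,2$, in this order, move particle $q$ to the left by $\omega_{0,q}$. It carries along all particles of smaller index that it meets, and these take its label. Then record the position and label of particle $1$, and remove it. Repeat this sweep with particles $2,\ldots,n$ and the weights $\omega_{-1,q}$, and so on.

A move replaces the old position of a particle by the minimum of that position and the new position of its right neighbor, minus the weight. This is the recursion for last passage times, run backwards from the cells $(0,q)$. Hence the $p$th recorded pair is $(\xi_p,\vartheta_{T_p})$. The indices of the labels stay ordered and never decrease, so $T_1\leq\ldots\leq T_n$.

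Let $\Psi^{(q)}$ be defined like $\Psi_n$, but with the first sweep starting at particle $q$. Then $\Psi^{(n)}=\Psi_n$ and
\begin{align}
\Psi^{(1)}(a,\vartheta)&=\big(\kappa(a_1)+\kappa'(a_1)\vartheta_1\big)\Psi_{n-1}(a_2,\ldots,a_n;\vartheta_2,\ldots,\vartheta_n),\label{eqRec1}\\
\Psi^{(q)}(a,\vartheta)&=\int_0^{a_q}e^{-\tau}\,\Psi^{(q-1)}(a^\tau,\vartheta^\tau)\,\dx\tau,\qquad q\geq2.\label{eqRec2}
\end{align}
Here $(a^\tau,\vartheta^\tau)$ is the configuration after particle $q$ has moved by $\tau$. Larger values of $\tau$ do not contribute, because they give $\xi_1\leq0$.

\textbf{Step 2: properties of $F_n$.} Let $\lambda_q=\partial_q(1+\partial_q)$, and let $R$ be a polynomial in $\partial_1,\ldots,\partial_n$. We claim:
\begin{itemize}
\item[(F1)] If $R$ is symmetric in $\partial_j,\partial_{j+1}$, then $\partial_jRF_n=0$ on $\{a_j=a_{j+1}\}$.
\item[(F2)] If $R$ involves $\partial_1$ only through $\lambda_1$, then $RF_n=0$ on $\{a_1=0\}$.
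\item[(F3)] $\prod_{q=2}^n(1+\partial_q)F_n(a)=(1-e^{-a_1})F_{n-1}(a_2,\ldots,a_n)$.
\end{itemize}
Since $f_{p,q}'=f_{p,q+1}$, the function $\partial_jF_n$ is antisymmetric in $a_j,a_{j+1}$. This gives (F1). The other two claims come from $\tilde z(1+\tilde z)=z(1+z)$. Indeed, $\lambda_1^r$ turns the first column into $\Res_{z=0}z^{-p}(z(1+z))^r(e^{za_1}-e^{\tilde za_1})$, which vanishes at $a_1=0$. Also, $f_{p,q}+f_{p,q}'=f_{p-1,q-1}+f_{p-2,q-1}$ for $q\geq2$, where $f_{p,q}=0$ for $p\leq0$. So in (F3) the first row becomes $(1-e^{-a_1},0,\ldots,0)$, and the complementary minor reduces to $F_{n-1}$ by row operations.

\textbf{Step 3: properties of $\mathsf{O}$.} If $\vartheta_j=\vartheta_{j+1}$, then $\mathsf{D}$ and $\mathsf{O}$ are symmetric in $\partial_j,\partial_{j+1}$. In general, let $\mathsf{D}^*$ and $\mathsf{O}^*$ be obtained by replacing $\vartheta_j$ with $\vartheta_{j+1}$. Then
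\[
\mathsf{D}=\mathsf{D}^*+(\vartheta_j-\vartheta_{j+1})\,\partial_jP_{j-1}(u)/u.
\]
As $(\vartheta_j-\vartheta_{j+1})^2=0$, we get
\begin{equation}\label{eqO1}
\mathsf{O}=\mathsf{O}^*+\partial_j\mathsf{O}^{**},\qquad\text{with $\mathsf{O}^*,\mathsf{O}^{**}$ symmetric in $\partial_j,\partial_{j+1}$.}
\end{equation}

The choice of $\Sigma$ matters only through the identity
\begin{equation}
\Sigma(u,v)\Big(1-\frac zu\Big)\Big(1-\frac zv\Big)=\Sigma(u,v)\Big(1+\frac{z(1+z)}{uv}\Big)+z\Big(\frac1v-\frac1u\Big).
\end{equation}
Since $\Res u^{-r-1}\mathsf{P}(u)=0$ for $r\geq1$, it implies
\begin{equation}\label{eqPeel}
\big\langle(1-\partial_q/u)\mathsf{P}\big\rangle_r=\langle\mathsf{P}\rangle_r+\lambda_q\langle\mathsf{P}\rangle_{r+1}+\Id(r=0)\,\partial_q\,\mathsf{p}_1\mathsf{p}_0.
\end{equation}

Let $l\in\{1,2\}$ and assume $\vartheta_1=\vartheta_l$. Let $\mathsf{D}'$ and $\mathsf{Z}'$ be the operators $\mathsf{D}$ and $\mathsf{Z}$ of the system formed by the particles $l+1,\ldots,n$, and put $\delta=\partial_1+\ldots+\partial_l$. Then $\mathsf{D}-\vartheta_1=P_l(u)(\mathsf{D}'-\vartheta_1)$ and $\mathsf{Z}=\delta\vartheta_1+\mathsf{Z}'$. Applying (\ref{eqPeel}) $l$ times gives
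\[
\langle\mathsf{D}\rangle_0=\mathsf{B}+\delta\vartheta_1\mathsf{Z}',\qquad
\mathsf{B}=\sum_{r=0}^le_r(\lambda_1,\ldots,\lambda_l)\,\langle\mathsf{D}'-\vartheta_1\rangle_r,
\]
where $e_r$ are the elementary symmetric polynomials. Since $\vartheta_1^2=(\mathsf{Z}')^2=0$,
\begin{equation}\label{eqO2}
\mathsf{O}=e^{\mathsf{B}}(1+\delta\vartheta_1\mathsf{Z}')(1+\delta\vartheta_1+\mathsf{Z}')=e^{\mathsf{B}}(1+\delta\vartheta_1)(1+\mathsf{Z}').
\end{equation}

\textbf{Step 4: induction.} For $n=0$ both sides of the lemma equal $1$. Assume the lemma for $n-1$, and set
\begin{equation}
\Phi^{(q)}=\mathsf{O}\prod_{i=q+1}^n(1+\partial_i)F_n.
\end{equation}
We show that $\Phi^{(q)}=\Psi^{(q)}$ for $q=1,\ldots,n$.

For $q=1$ use (F3), and (\ref{eqO2}) with $l=1$. The operator $\lambda_1$ annihilates $1-e^{-a_1}$, so $\mathsf{B}$ acts as $\langle\mathsf{D}'\rangle_0$. Therefore
\[
\Phi^{(1)}=\big(\kappa(a_1)+\kappa'(a_1)\vartheta_1\big)\,e^{\langle\mathsf{D}'\rangle_0}(1+\mathsf{Z}')F_{n-1},
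\]
and this equals $\Psi^{(1)}$ by (\ref{eqRec1}).

Let $q\geq2$ and $j<q$. By (F1) and (\ref{eqO1}), on $\{a_j=a_{j+1}\}$ the value of $\Phi^{(q)}$ is unchanged when $\vartheta_j$ is replaced by $\vartheta_{j+1}$, and after this replacement $\partial_j\Phi^{(q)}=0$. Thus $\tau\mapsto\Phi^{(q)}(a^\tau,\vartheta^\tau)$ is continuous on $[0,a_q]$, also when particles are picked up. Moreover, the carried particles do not contribute to its derivative. Away from finitely many values of $\tau$,
\[
\frac{\dx}{\dx\tau}\Big(e^{-\tau}\Phi^{(q)}(a^\tau,\vartheta^\tau)\Big)=-e^{-\tau}(1+\partial_q)\Phi^{(q)}(a^\tau,\vartheta^\tau)=-e^{-\tau}\Phi^{(q-1)}(a^\tau,\vartheta^\tau).
\]
At $\tau=a_q$, particles $1$ and $2$ are at the origin and have the same label, which we again call $\vartheta_1$. By (\ref{eqO2}) with $l=2$,
\[
\mathsf{O}=e^{\mathsf{B}}(1+\partial_2\vartheta_1)(1+\mathsf{Z}')+\partial_1\,e^{\mathsf{B}}\vartheta_1(1+\mathsf{Z}').
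\]
The first term contributes zero by (F2), and the second by (F1). So $\Phi^{(q)}$ vanishes at $\tau=a_q$. Integrating over $\tau$, we see that $\Phi^{(q)}$ satisfies (\ref{eqRec2}). The case $q=n$ is the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropFinite}]
Let $\theta_1,\ldots,\theta_k$ be Grassmann generators. In Lemma~\ref{LemGen} take $a_q=b_j$ and $\vartheta_q=\theta_j$ for $s_{j-1}<q\leq s_j$. We compare the coefficients of $\theta_{j_1}\cdots\theta_{j_m}$.

Since $L(p,q)$ increases with $q$, each $T_p$ is one of the $s_j$. Since $T_p$ is nondecreasing, the coefficient in $\Psi_n$ is
\begin{equation}\label{eqCoeff}
\E\sum_{p_1<\ldots<p_m}\ \prod_{\mu=1}^m\kappa'(\xi_{p_\mu})\Id(T_{p_\mu}=s_{j_\mu})\prod_{p\notin\{p_1,\ldots,p_m\}}\kappa(\xi_p).
\end{equation}
Now condition on all weights except those of the roots. On the event that $I_{s_{j_\mu}}=p_\mu$ for all $\mu$, the variable $X_{s_{j_\mu}}$ is the weight of the $p_\mu$th root plus a constant. The constraints $X_{s_j}\leq b_j$, $1\leq j\leq k$, say that the $p$th root has weight at most $\xi_p$ for every $p$. Given these constraints, $L(p_\mu,s_{j_\mu})=b_{j_\mu}$ means that the $p_\mu$th root has weight exactly $\xi_{p_\mu}$ and that $T_{p_\mu}=s_{j_\mu}$. The root weights are independent with distribution function $\kappa$. Hence (\ref{eqCoeff}) is the density on the left side of (\ref{eqFinite}).

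On the other side, $\mathsf{D}=\sum_j\theta_j\Delta_j(u)$ with $\Delta_j=P_{s_{j-1}}-P_{s_j}$. Thus $\langle\mathsf{D}\rangle_0=\sum_{i<j}\theta_i\theta_jA_{ij}$, where $A_{ij}=\Res\Sigma(u,v)\Delta_i(u)\Delta_j(v)$. For even $m$, the coefficient in $\mathsf{O}$ is
\begin{equation}\label{eqPf}
\Pf\big[A_{j_\mu j_\nu}\big]_{\mu,\nu=1}^m=\Res\prod_{\mu<\nu}\Sigma(u_\mu,u_\nu)\prod_{\mu=1}^m\Delta_{j_\mu}(u_\mu).
\end{equation}
Here we used Schur's identity $\Pf[\Sigma(u_\mu,u_\nu)]=\prod_{\mu<\nu}\Sigma(u_\mu,u_\nu)$, see~\cite{Sch11}, in the variables $u_\mu+\frac12$. For odd $m$, the coefficient is the Pfaffian bordered by the last column $(\Res\Delta_{j_\mu})_\mu$. It is again given by the right side of (\ref{eqPf}), by Schur's identity in $m+1$ variables with $u_{m+1}\to\infty$. Expanding the product of the $\Delta_{j_\mu}$ gives (\ref{eqFinite}).
\end{proof}

\subsubsection*{The kernel}
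We now write (\ref{eqGn}) in a form suited to asymptotics. Set
\begin{equation}\label{eqEn}
\mathcal{E}_i(z)=z^{s_i}e^{b_iz}\prod_{\mu:\,j_\mu\geq i}(1-z/u_\mu),\qquad i=1,\ldots,k.
\end{equation}
Let $\Gamma_1,\ldots,\Gamma_{k-1}$ be circles centered at $0$, with decreasing radii less than $\frac12$. Let $\Gamma_0$ be a loop around $0$ inside all of them and inside $\{|w|<\frac12\}$. All loops are anticlockwise.

\begin{prop}\label{PropKernel}
If the $u_\mu$ lie outside $\Gamma_0$, then, with $a$ as in Proposition~\ref{PropFinite},
\begin{equation}\label{eqFred}
\prod_{\mu=1}^mP_{s_{j_\mu}}(u_\mu)\,F_n(a)=\det\big(\Id-K^{(n)}_\bu\big)_{L^2(\Gamma_0)}.
\end{equation}
The kernel, with respect to $\dx w/2\pi\I$, is
\begin{multline}\label{eqKn}
K^{(n)}_\bu(w',w)=\sum_{l=1}^k(-1)^{l-1}\sum_{i_1>\ldots>i_l}\frac{\mathcal{E}_{i_1}(v_0)}{\mathcal{E}_{i_l}(v_l)}\\
\times\oint\prod_{r=1}^{l-1}\frac{\dx v_r}{2\pi\I}\frac{\mathcal{E}_{i_{r+1}}(v_r)}{\mathcal{E}_{i_r}(v_r)}\prod_{r=1}^l\frac1{v_{r-1}-v_r},
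\end{multline}
where $v_0=-1-w'$, $v_l=w$, and $v_r\in\Gamma_r$ for $0<r<l$.
\end{prop}

\begin{proof}
For $s_{i-1}<q\leq s_i$ let $\eta_q(z)=z^{q-1-s_i}\mathcal{E}_i(z)$, and let $\mathcal{W}$ be the span of $\eta_1,\ldots,\eta_n$. Let $\mathcal{T}\phi$ be the Taylor polynomial of $\phi$ at $0$ of degree less than $n$, and let $\mathcal{R}\phi(z)=\phi(-1-z)$. The left side of (\ref{eqFred}) is the determinant of $\mathcal{T}-\mathcal{T}\mathcal{R}$, from the basis $(\eta_q)$ to the basis $(z^{p-1})$. In these bases $\mathcal{T}$ is triangular with unit diagonal. So the left side equals $\det(\Id-\mathcal{T}\mathcal{R}\Lambda)$ on polynomials of degree less than $n$, where $\Lambda\phi$ denotes the element of $\mathcal{W}$ with $\mathcal{T}\Lambda\phi=\mathcal{T}\phi$.

To compute $\Lambda$, let $N_i\phi$ be $\mathcal{E}_i$ times the principal part of $\phi/\mathcal{E}_i$ at $0$. Then $(\Id-N_i)\phi=O(z^{s_i})$. If $\phi=O(z^{s_{i-1}})$, then $N_i\phi$ is a combination of the $\eta_q$ with $s_{i-1}<q\leq s_i$. It follows that
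\begin{equation}
\Lambda=\Id-(\Id-N_k)\cdots(\Id-N_1)=\sum_{l=1}^k(-1)^{l-1}\sum_{i_1>\ldots>i_l}N_{i_1}\cdots N_{i_l}.
\end{equation}
For $z$ outside the contour, $N_i\phi(z)=\frac1{2\pi\I}\oint\frac{\mathcal{E}_i(z)\phi(v)}{\mathcal{E}_i(v)(z-v)}\dx v$. The ratios $\mathcal{E}_{i'}/\mathcal{E}_i$ with $i'<i$ have no pole except $0$, and $|-1-w'|>\frac12$. Hence $K^{(n)}_\bu$ acts as $\mathcal{R}\Lambda$ on functions holomorphic inside and on $\Gamma_0$.

The kernel is holomorphic in $w'$ in a neighborhood of this region. So the operator is trace class and its range consists of such functions. On them it factors through $\mathcal{T}$. Its nonzero eigenvalues are therefore those of $\mathcal{T}\mathcal{R}\Lambda$, with the same multiplicities, which proves (\ref{eqFred}).
\end{proof}

The scaling limit is $N\to\infty$, with
\begin{equation}\label{eqScaling}
s(y)=N+\lfloor2N^{2/3}y\rfloor,\qquad s_j=s(y_j),\qquad b_j=2s_j+2N^{1/3}g_j.
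\end{equation}
For $g$ in a compact set and $N$ large, the $b_j$ are positive and increasing. The rescaled heights and feet are
\begin{equation}
h_N(y)=\frac{X_{s(y)}-2s(y)}{2N^{1/3}},\qquad\gamma_N(y)=\frac{2I_{s(y)}-N}{2N^{2/3}}.
\end{equation}
We also set
\begin{equation}
\mathcal{S}_N(x,y)=\frac{L(\lfloor N/2+N^{2/3}x\rfloor,s(y))-2s(y)}{2N^{1/3}}.
\end{equation}
Dauvergne and Vir\'ag~\cite{DV21} proved that exponential last passage percolation converges to the directed landscape. In our coordinates this gives the last known fact that we need.\\[0.5em]
\textbf{(d)} $\mathcal{S}_N(x,y)\to\cL(x,0;y,1)$ in law, uniformly on compact subsets of $\R^2$.

\section{Asymptotic analysis}\label{SectAnalysis}
Throughout this section $\e=\frac12N^{-1/3}$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $\chi$ be a continuous, compactly supported function of $(g_j)_{j\in J}$, and fix $g_j$ for $j\notin J$. Consider
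\[
\E\Big[\chi\big((h_N(y_j))_{j\in J}\big);\ \gamma_N(y_{j_1})<\ldots<\gamma_N(y_{j_m});\ h_N(y_j)\leq g_j,\ j\notin J\Big].
\]
By Propositions~\ref{PropFinite} and~\ref{PropSeries}, it converges to the integral of $\chi$ against the right side of (\ref{eqMain}). By Propositions~\ref{PropRoots} and~\ref{PropNoLoss}, and because $h(y_j)$ has no atoms, it converges to the same expectation for $(h,\gamma)$. It remains to prove Propositions~\ref{PropSeries}, \ref{PropRoots} and~\ref{PropNoLoss}.
\end{proof}

\begin{prop}[Convergence of the series]\label{PropSeries}
Under (\ref{eqScaling}), $\e^{-m}G^{(n)}_\bj\to G_\bj(y,g)$, uniformly for $g$ in compact sets. The series (\ref{eqG}) converges absolutely, is analytic in $(y,g)$, and can be differentiated term by term.
\end{prop}

\begin{proof}
\textbf{Contours.} Let $\Gamma$ be the boundary of $\{|w|\leq\frac12,\ |\arg(w+\frac12)|\leq\frac\pi3\}$. Take $\Gamma_0=(1-2\e)\Gamma$, and give $\Gamma_r$ the radius $\frac12-\e r/k$. Compute the residues in (\ref{eqGn}) on the circles $|u_\mu|=\frac12-\frac\e2$, inside which $\Sigma$ has no pole. Insert (\ref{eqFred}), expand the Fredholm determinant, and change variables by
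\[
w=-\tfrac12+\e W,\qquad v_r=-\tfrac12+\e V_r,\qquad u_\mu=-\tfrac12+\e U_\mu.
\]
Then $V_0=-W'$ and $\Sigma(u_\mu,u_\nu)=(U_\nu-U_\mu)/(U_\nu+U_\mu)$. The differentials $\dx u_\mu$ absorb the factor $\e^{-m}$, and the other powers of $\e$ cancel. On the contours we have $\Re W\geq1$ and $|V_r-V_{r-1}|\geq1/k$.

For fixed $W_1,\ldots,W_M$ the integrand is rational in the $U_\mu$. In each term of (\ref{eqKn}), the variable $U_\mu$ is either absent or appears through a single factor $(U_\mu-V_r)/(U_\mu-W)$. We may therefore move each $U_\mu$ to the boundary of
\[
\{\Re U\geq\tfrac12,\ |U|\leq\varrho\},\qquad\varrho=1+\max_p|W_p|.
\]
There each such factor is bounded by $1+2|V_r-W|$, and $|\Sigma|\leq2\varrho$.

\textbf{The exponentials.} Write $z=-\frac12+\e Z$ and $\zeta=1+2z=N^{-1/3}Z$. Up to a constant, which cancels in (\ref{eqKn}),
\begin{equation}\label{eqSplit}
\mathcal{E}_i(z)=(ze^{2z})^N\,e^{(s_i-N)\psi(\zeta)+g_iZ}\prod_{\mu:\,j_\mu\geq i}(U_\mu-Z),\qquad\psi(\zeta)=\ln(1-\zeta)+\zeta.
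\end{equation}
The first factor cancels in the $v_r$-integrals. After a conjugation of the kernel, it contributes $e^{N\varphi(\zeta)}$ at $\zeta=1+2w$, where
\begin{equation}
\varphi(\zeta)=\ln\frac{1+\zeta}{1-\zeta}-2\zeta=\tfrac23\zeta^3+O(\zeta^5).
\end{equation}
In the variable $\zeta$, the curve $\Gamma$ consists of the segments $\rho e^{\pm\I\pi/3}$, $0\leq\rho\leq1$, and the arc $|1-\zeta|=1$, $\Re\zeta\geq\frac12$. On these parts, respectively,
\[
\frac{\dx}{\dx\rho}\Re\varphi=-\frac{\rho^2(2+\rho^2)}{1+\rho^2+\rho^4},\qquad
\Re\varphi=\tfrac12\ln(1+4\Re\zeta)-2\Re\zeta<0.
\]
Hence $\Re\varphi\leq-c|\zeta|^3$ on $\Gamma$. Here and below $c,C>0$ do not depend on $N$. Near $\Gamma$ we have $|\varphi'|\leq C|\zeta|^2$, and $\Gamma_0$ is a shift of $\Gamma$ by $O(\e)$. Thus, on $\Gamma_0$,
\begin{equation}
N\Re\varphi\leq C(1+|W|^2)-c|W|^3.
\end{equation}

On $\Gamma_0$ and on $-1-\Gamma_0$ we have $|\Re\psi|\leq C|\zeta|^2$. So the middle factors of (\ref{eqSplit}) at $v_0$ and $v_l$ contribute at most $Ce^{C|W'|^2+C|W|^2}$. On $\Gamma_r$ we have $1-\zeta=(1-2\e r/k)e^{\I\theta}$, and therefore
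\[
\Re\psi=(1-2\e r/k)(1-\cos\theta)+O(\e^2)\geq c|\zeta|^2-C\e^2.
\]
Since $s_{i_r}-s_{i_{r+1}}\geq cN^{2/3}$, the ratio of the middle factors at $v_r$ is at most $Ce^{-c|V_r|^2}$.

\textbf{The limit.} Altogether, the rescaled and conjugated kernel is bounded by $Ce^{C|W'|^2+C|W|^2-c|W|^3}$, uniformly in $\bu$ on its contours. The $U$-integrals cost a fixed power of $\varrho\leq\prod_p(1+|W_p|)$. By Hadamard's inequality, the $M$th term of the series is at most $C^{M+1}M^{M/2}/M!$. We can thus take the limit under all sums and integrals.

Pointwise, $N\varphi\to\frac23W^3$ and $(s_i-N)\psi\to-y_iZ^2$. The contours $\Gamma_0$ and $\Gamma_r$ converge to $\mathcal{C}$ and $r/k+\I\R$, oriented downwards. In the $l$th term of (\ref{eqKn}), reversing these $l$ contours and reversing the signs of the $l$ denominators produces no net sign. The limit is therefore (\ref{eqG}).

The same bounds hold for the kernel (\ref{eqK}), also for $(y,g)$ in a small complex neighborhood of a given real point. This gives the remaining claims.
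\end{proof}

\begin{prop}[Heights and feet]\label{PropRoots}
For fixed $y_1,\ldots,y_k$, the vector $(h_N(y_j),\gamma_N(y_j))_{j\leq k}$ converges in law to $(h(y_j),\gamma(y_j))_{j\leq k}$.
\end{prop}

\begin{proof}
First, $h_N(y)$ is tight. From below, this follows from $h_N(y)\geq\mathcal{S}_N(y,y)$ and (d). From above, it follows from Propositions~\ref{PropFinite} and~\ref{PropSeries} with $k=1$, $m=0$. In that case the kernel contains the factor $e^{-g(w+w')}$, so $F\to1$ as $g\to\infty$.

Next, $\gamma_N(y)$ is tight. If $\gamma_N(y)\geq x$, then (\ref{eqQuad}) gives
\[
h_N(y+1)-h_N(y)\geq\mathcal{S}_N(x,y+1)-\mathcal{S}_N(x,y).
\]
By (d) and (a), the right side converges in law to $2(x-y)-1$ plus a variable that is tight uniformly in $x$. The left side is tight. Hence $\limsup_N\Pb(\gamma_N(y)\geq x)\to0$ as $x\to\infty$. The other tail is treated in the same way, with $y-1$ in place of $y+1$.

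The claim now follows from (d) and the uniqueness of the maximizers in (a).
\end{proof}

By Skorokhod's theorem we may assume that this convergence holds almost surely. It does not yet exclude two distinct roots that merge in the limit. The next proposition does.

\begin{prop}[No shock is lost]\label{PropNoLoss}
In this coupling, for $i<j$, the indicator of $\{\gamma_N(y_i)=\gamma_N(y_j)\}$ converges in probability to the indicator of $\{\gamma(y_i)=\gamma(y_j)\}$.
\end{prop}

\begin{proof}
If $\gamma(y_i)\neq\gamma(y_j)$, then $\gamma_N(y_i)\neq\gamma_N(y_j)$ for all large $N$. It is therefore enough to show that, for any $y_1<y_2$,
\begin{equation}\label{eqGoal}
\Pb\big(\gamma_N(y_1)=\gamma_N(y_2)\big)\to p(y_2-y_1).
\end{equation}

Take $k=2$. Propositions~\ref{PropFinite}, \ref{PropSeries} and~\ref{PropRoots} with $J=\emptyset$ show that $F$ is the distribution function of $(h(y_1),h(y_2))$. It depends on $y$ only through $x=y_2-y_1$, and we denote it by $F_x$. Now take $J=\{1,2\}$. By tightness, the law of $(h_N(y_1),h_N(y_2))$ restricted to $\{\gamma_N(y_1)\neq\gamma_N(y_2)\}$ converges weakly to $G_{1,2}\,\dx g$. By Proposition~\ref{PropTwo} below, which is a computation with the series (\ref{eqG}) alone, the law restricted to the complementary event converges to
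\[
\big(\partial_{g_1}\partial_{g_2}F-G_{1,2}\big)\dx g=-\partial_xF_x(g)\,\dx g.
\]
Thus $-\partial_xF_x\geq0$, and the left side of (\ref{eqGoal}) converges to $\tilde p(x)=-\int_{\R^2}\partial_xF_x(g)\,\dx g$.

By Tonelli's theorem, Hoeffding's covariance formula and (\ref{eqGQX}), for $0<x_1<x_2$,
\[
\int_{x_1}^{x_2}\tilde p(x)\,\dx x=\int_{\R^2}\big(F_{x_1}-F_{x_2}\big)\dx g=C(x_1)-C(x_2)=\int_{x_1}^{x_2}p(x)\,\dx x.
\]
So $\tilde p=p$ almost everywhere. The function $\tilde p$ is nonincreasing, because $I_q$ is monotone in $q$. The function $p$ is continuous, by (b). Hence $\tilde p=p$ on $(0,\infty)$, which is (\ref{eqGoal}).
\end{proof}

\section{About two points}\label{SectTwo}
For two points, the integrals over the auxiliary variables can be evaluated.

\begin{prop}\label{PropTwo}
For $k=2$ one has $G_{1,2}=\partial_{g_1}\partial_{g_2}F-\partial_{y_1}F$.
\end{prop}

\begin{proof}
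Fix $w_1,\ldots,w_M$ and let $\sigma=w_1+\ldots+w_M$. Both $E_1$ and $E_2$ contain the factor $u_2-z$. The determinant in (\ref{eqG}) therefore equals $\Theta(u_2)R(u_1)$, where
\[
\Theta(u)=\prod_{p=1}^M\frac{u+w_p}{u-w_p}=1+\frac{2\sigma}{u}+O(u^{-2}),
\]
and $R(u_1)$ is the determinant in which only $E_1$ has an extra factor, namely $u_1-z$. The function $R(u)\prod_p(u-w_p)$ is a polynomial in $u$.

Outside the $u_2$-loop there are only the pole $u_2=-u_1$ and the point at infinity. Thus
\[
\oint\frac{\dx u_2}{2\pi\I}\,\frac{u_2-u_1}{u_2+u_1}\,\Theta(u_2)=2\sigma-2u_1+2u_1\Theta(-u_1).
\]
The zeros of $\Theta(-u_1)$ cancel all poles of $R(u_1)$, so the last term does not contribute to the $u_1$-integral. Write $R(u)=R_0+R_1u^{-1}+R_2u^{-2}+\ldots$ at infinity. The double integral then equals $2\sigma R_1-2R_2$.

The term $R_0$ is the corresponding determinant in the series for $F$. Since
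\[
1-\frac zu=\exp\Big(-\frac zu-\frac{z^2}{2u^2}+O(u^{-3})\Big),
\]
the extra factor acts, to second order in $1/u$, as the shift $g_1\to g_1-1/u$, $y_1\to y_1+1/(2u^2)$. Hence
\[
R_1=-\partial_{g_1}R_0,\qquad R_2=\tfrac12(\partial_{g_1}^2+\partial_{y_1})R_0.
\]
A common shift of $g_1$ and $g_2$ by $t$ multiplies $R_0$ by $e^{-2\sigma t}$. So $2\sigma$ acts as $-\partial_{g_1}-\partial_{g_2}$, and
\[
2\sigma R_1-2R_2=\big(\partial_{g_1}\partial_{g_2}-\partial_{y_1}\big)R_0.
\]
Integrating over the $w_p$ and summing over $M$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTwo}]
By Theorem~\ref{ThmMain}, the two heights have density $\partial_{g_1}\partial_{g_2}F$, and their density on the event $\gamma(y_1)<\gamma(y_2)$ is $G_{1,2}$. Subtracting and using Proposition~\ref{PropTwo} gives (\ref{eqTwo}). In particular $\partial_{y_1}F\geq0$, which is the stated monotonicity.
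\end{proof}

\appendix

\section{Void probabilities}\label{AppVoid}
\begin{proof}[Proof of Corollary~\ref{CorVoid}]
Split $\{1,\ldots,2r\}$ into the maximal runs $B$ on which $\gamma(y_j)$ is constant, and put $\sigma_B=\sum_{j\in B}(-1)^j$. The values $\gamma(y_j)$, $j\in J$, are distinct if and only if $J$ contains at most one element of each run. Therefore
\begin{multline}\label{eqRuns}
\sum_{|J|\text{ even}}(-1)^{\sum_{j\in J}j}\,\Id\big(\gamma(y_j),\ j\in J,\text{ are distinct}\big)\\
=\tfrac12\prod_B(1+\sigma_B)+\tfrac12\prod_B(1-\sigma_B).
\end{multline}
If all runs have even length, then every $\sigma_B$ is zero and (\ref{eqRuns}) equals $1$. Otherwise there are at least two runs of odd length. The first has $\sigma_B=-1$ and the second has $\sigma_B=1$, so both products vanish. All runs have even length exactly when $\gamma(y_{2i-1})=\gamma(y_{2i})$ for every $i$. Taking expectations in (\ref{eqRuns}) gives (\ref{eqVoid}).

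The law of a simple point process on $\R$ is determined by its void probabilities on finite unions of intervals, by R\'enyi's theorem~\cite{Kal02}. For the joint law, multiply (\ref{eqRuns}) by the indicator that $h$ lies below given levels at finitely many points. The expectation of each term is an integral of (\ref{eqMain}). R\'enyi's theorem, applied conditionally on this event, then determines the joint law of $(h,\Pi)$.
\end{proof}

\end{document}
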